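\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bW}{\mathbb W}
\newcommand{\bE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}

\title{Center of the elliptic Hall algebra at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the center of the elliptic Hall algebra, or quantum toroidal $\mathfrak{gl}_1$, over any field, for all parameters $q_1,q_2,q_3\neq1$ and all central charges. It is a polynomial ring with one generator for each nonzero $(a,b)\in\bZ^2$ such that $q_i^{\gcd(a,b)}=1$ for some $i$, and the algebra is free over it. When $q_1$ has order $\ell$, the Poisson brackets of the generators satisfy the quasi-classical elliptic Hall relations with parameter $q_2^\ell$, after a sign twist for even $\ell$. We also determine the centers of the other usual integral forms.
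\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The elliptic Hall algebra of Burban and Schiffmann \cite{BS} has a generator $u_x$ for every nonzero $x\in\bZ^2$. It depends on parameters $q_1,q_2,q_3$ with $q_1q_2q_3=1$ and on two central charges. For generic parameters it appears in several subjects.
\begin{enumerate}
\item It is the quantum toroidal algebra of $\mathfrak{gl}_1$ \cite{Mik,Sch}.
\item With trivial central charges, it is the stable limit of the spherical double affine Hecke algebras of $\mathrm{GL}_n$ \cite{SV1}.
\item It acts on the equivariant $K$-theory of the Hilbert schemes of the plane \cite{SV2}.
\end{enumerate}

The study of a quantum algebra at a root of unity usually begins with its center. For quantum groups of finite type the center was found by De Concini, Kac and Procesi \cite{DK,DKP}; see \cite{LTV} for even orders and \cite{SZ} for quantum symmetric pairs. Beck and Kac \cite{BK} treated quantum affine algebras, and Varagnolo and Vasserot \cite{VV} treated the double affine Hecke algebra of $\mathrm{GL}_n$ for fixed $n$. Integral forms of the elliptic Hall algebra were studied in \cite{BS,Neg}, but to our knowledge its center at roots of unity has not been determined. We determine it here, with no restriction on the orders, on the number of parameters that are roots of unity, or on the characteristic.

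\subsection{Main results}
For $x=(a,b)\neq0$ put $\deg x=\gcd(a,b)$, and call $x$ \emph{primitive} if $\deg x=1$. Let $\cE$ be the integral form generated by the $u_x$ with $x$ primitive. It is the analog of the De Concini--Kac form. Let $\kk$ be a field, and let $\cE_\kk$ be the specialization of $\cE$ at $q_1,q_2,q_3\in\kk^\times\setminus\{1\}$ and at arbitrary central charges in $\kk^\times$. Put
\[
\cL=\{d\geq1\mid q_i^d=1\text{ for some }i\}.
\]
In Section~\ref{sec:prelim} we define elements $a_x\in\cE_\kk$. In characteristic zero, $a_x$ is the specialization of
\[
P_x=(1-q_1^{\deg x})(1-q_2^{\deg x})(1-q_3^{\deg x})\,u_x .
\]
In characteristic $p$ it is a $p$-typical Witt coordinate. The ordered monomials in the $a_x$ form a basis of $\cE_\kk$ (Theorem~\ref{thm:PBW}).

\begin{introthm}[Theorem~\ref{thm:center}]\label{intro:center}
The center of $\cE_\kk$ is the polynomial ring $\kk[a_x\mid \deg x\in\cL]$, and $\cE_\kk$ is free over it. In particular, the center is larger than $\kk$ if and only if some $q_i$ is a root of unity.
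\end{introthm}

For example, if $q_1=-1\neq1$, then
\[
2[u_{(1,1)},u_{(1,-1)}]-(1-q_1)(1-q_2)(1-q_3)\,u_{(1,0)}^2
\]
is a nonzero central element. On the other hand, a resonance $q_1^aq_2^b=1$ creates no center unless one of the three parameters is a root of unity.

The next result is a quantum Frobenius property.

\begin{introthm}[Theorem~\ref{thm:Poisson}]\label{intro:Poisson}
In characteristic zero, let $q_1$ have order $\ell\geq2$, let $q_2$ be generic, and let the central charges be trivial. Then the Poisson brackets of the central elements $(-1)^{(\ell-1)\deg x}P_{\ell x}$ satisfy the quasi-classical limit of the elliptic Hall relations at the parameters $(1,q_2^\ell,q_3^\ell)$.
\end{introthm}

Other normalizations of the generators give other specializations. For $S\subset\{1,2,3\}$ put $u^S_x=\prod_{i\in S}(1-q_i^{\deg x})\,u_x$. Up to units, $S=\{1\}$ is the normalization that comes from double affine Hecke algebras \cite{SV1}, and $S=\{1,2\}$ is the one that comes from sheaves on surfaces \cite{Neg}.

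\begin{introthm}[Theorem~\ref{thm:forms}]
In characteristic zero and with trivial central charges, the center of any specialization with $q_1,q_2,q_3\neq1$ of the form generated by the $u_x^S$ is the polynomial ring in those $u_x^S$ for which $q_i^{\deg x}=1$ for some $i\in S$.
\end{introthm}

We bound the center by looking at leading terms with respect to a filtration, as was done for quantum groups in \cite{DK} and for skein algebras in \cite{FKL}. Our associated graded algebra is commutative, so it imposes no condition by itself. We obtain the conditions by commuting with $u_{(1,N)}$, applying a twisted derivation of the kind introduced by Kashiwara \cite{Kas}, and letting $N\to\infty$. This gives one condition for each rational ray in the plane.

\subsection{Further directions}
We do not treat the degenerate case $q_i=1$. We also do not prove that the relations in Theorem~\ref{intro:Poisson} form a presentation of the center as a Poisson algebra. By the freeness in Theorem~\ref{intro:center}, every character of the center is the central character of a simple module. It would be interesting to relate these modules to the Poisson geometry of the center.

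\section{Preliminaries}\label{sec:prelim}
This section collects the known facts that we need, and introduces a filtration and the elements $a_x$.

\subsection{Notations}
Let $K=\bQ(q_1,q_2)$ and $q_3=(q_1q_2)^{-1}$. Put
\[
\alpha_d=\frac1d\prod_{i=1}^3(1-q_i^d),\qquad
g(s)=\exp\Big(\sum_{d\geq1}\alpha_ds^d\Big)=\prod_{i=1}^3\frac{1-q_is}{1-q_i^{-1}s}.
\]
Let $K[\kappa]$ be the group algebra of $\bZ^2$, with basis $\{\kappa_x\}$, and put $c=\kappa_{(0,1)}$. Our ground ring is
\[
R=\bZ[q_1^{\pm1},q_2^{\pm1},\alpha_1^{-1}][\kappa_x\mid x\in\bZ^2].
\]
Throughout, $\kk$ is a field with a ring homomorphism $R\to\kk$, and $\cL$ is as in the introduction.

For $x=(a,b)\neq0$, set $\epsilon_x=1$ if $a>0$, or if $a=0$ and $b>0$. Set $\epsilon_x=-1$ otherwise. A \emph{half-plane} is an open half-plane bounded by a rational line through the origin.

\subsection{The elliptic Hall algebra}
The \textbf{elliptic Hall algebra} $\bE$ \cite[Definition 6.4]{BS} is the $K[\kappa]$-algebra generated by the $u_x$, $x\in\bZ^2\setminus\{0\}$, with the following relations. If $x,y$ are collinear, then
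\begin{equation}\label{R1}
[u_y,u_x]=\delta_{x,-y}\,\frac{\kappa_x-\kappa_{-x}}{\alpha_{\deg x}}.
\end{equation}
If $x,y$ are not collinear, $x$ is primitive, and the triangle with vertices $0,x,x+y$ has no interior lattice point, then
\begin{equation}\label{R2}
[u_y,u_x]=\sgn\det(x,y)\,\kappa_{\nu(x,y)}\,\frac{\theta_{x+y}}{\alpha_1}.
\end{equation}
Here $\nu(x,y)=\frac{\epsilon}{2}(\epsilon_xx+\epsilon_yy-\epsilon_{x+y}(x+y))$, with $\epsilon=\epsilon_x$ if $\det(x,y)>0$ and $\epsilon=\epsilon_y$ otherwise. The elements $\theta_x$ are defined, for primitive $v$, by
\[
1+\sum_{d\geq1}\theta_{dv}s^d=\exp\Big(\sum_{d\geq1}\alpha_du_{dv}s^d\Big).
\]
The algebra $\bE$ is $\bZ^2$-graded, with $u_x$ of weight $x$ and $\kappa_x$ of weight $0$. We call $x_1,\dots,x_n$ the \emph{letters} of the monomial $u_{x_1}\cdots u_{x_n}$. Let $\bE^>$, $\bE^0$ and $\bE^<$ be the subalgebras generated by the $u_{(a,b)}$ with $a>0$, $a=0$ and $a<0$, respectively.

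The following theorem is the only result on $\bE$ that we quote. See also \cite[Section 1]{SV2} and \cite[Section 2.1]{Tsy}.

\begin{thm}[{\cite[Sections 4--6]{BS}}]\label{thm:BS}
\textup{(a)} Multiplication $\bE^<\otimes\bE^0\otimes\bE^>\to\bE$ is an isomorphism of $K[\kappa]$-modules. In each of $\bE^<$ and $\bE^>$, the monomials with letters arranged by increasing slope form a basis, with structure constants in $K$. In $\bE^0$, the monomials in which the letters $(0,-d)$ precede the letters $(0,d)$, $d>0$, form a basis. Letters on the same ray commute and are left unordered.

\textup{(b)} For each $\gamma\in\SL_2(\bZ)$ there is a $K$-algebra automorphism of $\bE$ with $\kappa_x\mapsto\kappa_{\gamma x}$ and $u_x\mapsto\kappa_{\gamma x}^{m}u_{\gamma x}$, where the integer $m$ depends only on $\gamma$ and on the ray through $x$.
\end{thm}

We refer to the automorphisms in (b) as \emph{symmetries}. They send $\theta_x$ to $\kappa_{\gamma x}^m\theta_{\gamma x}$. They show that, for every half-plane $H$, the subalgebra $\bE_H$ generated by the $u_x$ with $x\in H$ has a basis of monomials whose letters are in counterclockwise order.

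Put $e_N=u_{(1,N)}$, $f_N=u_{(-1,N)}$ and $\theta^\pm_d=\theta_{(0,\pm d)}$ for $d>0$. Put $\theta_0^\pm=1$ and $\theta^\pm_d=0$ for $d<0$, and let $\Theta^\pm(s)=\sum_d\theta_d^\pm s^d$. For $d>0$, the defining relations give
\begin{gather}
\begin{aligned}
{}[u_{(0,d)},e_N]&=e_{N+d},&\quad [u_{(0,-d)},e_N]&=-c^{-d}e_{N-d},\\
[u_{(0,d)},f_N]&=-c^df_{N+d},& [u_{(0,-d)},f_N]&=f_{N-d},
\end{aligned}\label{eq:ue}\\
\alpha_1[f_b,e_a]=\kappa_{(1,-b)}\theta^+_{a+b}-\kappa_{(-1,-a)}\theta^-_{-a-b},\label{eq:fe}\\
\Theta^-(s)\Theta^+(s')=\frac{g(css')}{g(c^{-1}ss')}\,\Theta^+(s')\Theta^-(s).\label{eq:tt}
\end{gather}
Let $\cE^>$ and $\cE^<$ be the $R$-subalgebras generated by the $e_N$ and by the $f_N$, respectively.

\begin{lem}\label{lem:gen}
We have $\theta_{(a,b)}\in\cE^>$ if $a>0$, and $\theta_{(a,b)}\in\cE^<$ if $a<0$. In particular, the $e_N$ generate $\bE^>$ and the $f_N$ generate $\bE^<$.
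\end{lem}

\begin{proof}
Let $x=(a,b)=dv$ with $v$ primitive and $a>0$. If $a=1$, then $\theta_x=\alpha_1e_b$. Suppose $a\geq2$. Choose $y$ with $\det(v,y)=1$ whose first coordinate satisfies $0<y_1\leq v_1$. Then $y_1<a$. This is clear if $d\geq2$, and for $d=1$ it follows from $\gcd(y_1,v_1)=1$.

The vectors $y$ and $x-y$ are primitive, and the triangle $0,y,x$ has lattice height one over the side $x$. By \eqref{R2}, $\theta_x=\pm\alpha_1^{-1}[\theta_y,\theta_{x-y}]$, and we conclude by induction on $a$. The case $a<0$ is the same.
\end{proof}

\subsection{The length filtration}

\begin{lem}\label{lem:cone}
If $x,y$ are not collinear, then $[u_x,u_y]$ is a linear combination of monomials of weight $x+y$ whose letters lie in the open cone $\mathbb R_{>0}x+\mathbb R_{>0}y$.
\end{lem}

\begin{proof}
Let $H$ be the half-plane bounded by $\mathbb Rx$ that contains $y$, and let $H'$ be the one bounded by $\mathbb Ry$ that contains $x$. By \eqref{eq:ue} and Lemma~\ref{lem:gen}, the operators $\ad u_{(0,\pm d)}$ preserve $\bE^>$. By symmetry, $[u_x,u_y]\in\bE_H\cap\bE_{H'}$.

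Applying a symmetry, we may assume that $-(x+y)$ is a positive multiple of $(0,1)$. This vector lies in neither $H$ nor $H'$. The counterclockwise bases of $\bE_H$ and $\bE_{H'}$ are therefore subsets of the basis in Theorem~\ref{thm:BS}(a). Hence $\bE_H\cap\bE_{H'}$ is spanned by monomials with letters in $H\cap H'$, which is the open cone.
\end{proof}

The \textbf{length} of a monomial is the sum of the Euclidean norms of its letters. There are finitely many monomials of bounded length, so we can use induction on length. Let $F_r\bE$ be the span of the monomials of length at most $r$.

By \eqref{R1}, Lemma~\ref{lem:cone} and the strict triangle inequality, $[u_x,u_y]$ is a combination of monomials of length less than $|x|+|y|$. Thus reordering a monomial changes it only by shorter monomials. It follows that, for \emph{any} total order on $\bZ^2\setminus\{0\}$, the ordered monomials of length at most $r$ form a basis of $F_r\bE$. In particular, $\gr\bE$ is the commutative polynomial ring in the symbols of the $u_x$, or equivalently in those of the $\theta_x$.

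\subsection{Witt vectors}
Let $\Lambda=\bZ[\theta_1,\theta_2,\dots]$, with $\theta_d$ of degree $d$. Put $\Theta(s)=1+\sum_{d\ge1}\theta_ds^d$, and define $P_d\in\Lambda$ by $s\Theta'(s)/\Theta(s)=\sum_dP_ds^d$.

The ring $\Lambda$ is the coordinate ring of the ring scheme $\bW$ of big Witt vectors. Addition in $\bW$ is multiplication of power series, the $P_d$ are the ghost components, and the Teichm\"uller element $[w]$ is $(1-ws)^{-1}$. Comparing ghost components shows that $g(ws)$ is the Witt vector $\omega[w]$, where
\[
\omega=(1-[q_1])(1-[q_2])(1-[q_3]).
\]

We define $a_d\in\Lambda_\kk$, homogeneous of degree $d$, as follows. In characteristic zero, $a_d=P_d$. In characteristic $p$, the $a_d$ are the reductions of the elements of $\Lambda\otimes\bZ_{(p)}$ determined by
\[
P_{mp^j}=\sum_{i=0}^jp^i\,a_{mp^i}^{\,p^{j-i}}\qquad(p\nmid m).
\]
We use the following standard facts; see \cite[Section 1]{Hes}. We have $\Lambda_\kk=\kk[a_1,a_2,\dots]$. In characteristic zero, these coordinates identify the ring scheme $\bW_\kk$ with $\prod_{m\geq1}\mathbb A^1$. In characteristic $p$, they identify it with a product, over all $m$ prime to $p$, of copies of the $p$-typical Witt ring, and the $m$-th copy has coordinates $a_m,a_{mp},a_{mp^2},\dots$. In both cases the $m$-th component of $[w]$ is $[w^m]$.

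\begin{lem}\label{lem:Witt}
An element $h\in\Lambda_\kk$ is fixed by the substitution $\Theta(s)\mapsto\Theta(s)g(ws)$, with $w$ an indeterminate, if and only if $h\in\kk[a_d\mid d\in\cL]$.
\end{lem}

\begin{proof}
We may assume that $\kk$ is algebraically closed. The $m$-th component of $\omega$ is $\prod_i(1-[q_i^m])$. It vanishes if $m\in\cL$. Otherwise its first coordinate is nonzero, so it is a unit. In characteristic $p$ we also have $mp^j\in\cL$ if and only if $m\in\cL$. Hence translation by $\omega[w]$ fixes every $a_d$ with $d\in\cL$.

Conversely, suppose that $h$ is fixed. It factors through a finite truncation of $\bW$, in which every $\kk$-point is a sum of Teichm\"uller elements. So $h$ is invariant under translation by all of $\omega\bW(\kk)$. This subgroup is the product of the components with $m\notin\cL$. Thus $h$ does not depend on the coordinates of those components.
\end{proof}

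For primitive $v$, the assignment $\theta_d\mapsto\theta_{dv}$ identifies $\Lambda\otimes R$ with a subalgebra $\Lambda_v\subset\bE$. The image of $P_d$ is $P_{dv}=d\alpha_du_{dv}$. We write $a_{dv}\in\Lambda_v\otimes_R\kk$ for the image of $a_d$, and we put $\Lambda^\pm=\Lambda_{(0,\pm1)}$.

\section{The integral form and its basis}
Let $\cE\subset\bE$ be the $R$-subalgebra generated by the $u_x$ with $x$ primitive, and let $\cE_\kk=\cE\otimes_R\kk$. In this section we construct a basis of $\cE$. The symmetries preserve $\cE$. They induce isomorphisms between specializations with the same $q_i$ and possibly different central charges.

\subsection{Triangular decomposition}
Define automorphisms $\tau^\pm$ of $\Lambda^\pm[w^{\pm1}]$ by
\[
\tau^+\Theta^+(s)=\Theta^+(s)\,g(ws)^{-1},\qquad
\tau^-\Theta^-(s)=\Theta^-(s)\,g(c^{-1}w^{-1}s).
\]
Note that $\tau^+$ and its inverse involve only nonnegative powers of $w$, while $\tau^-$ involves only nonpositive powers. In each case the coefficient of $w^0$ is the identity.

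Let $\tau=\tau^-\otimes\tau^+$. Since $\tau^+u_{(0,d)}=u_{(0,d)}-w^d$ and $\tau^-u_{(0,-d)}=u_{(0,-d)}+c^{-d}w^{-d}$, the relations \eqref{eq:ue} give, for $h\in\Lambda^-\Lambda^+$,
\begin{equation}\label{eq:eh}
e_Nh=\sum_jh_je_{N+j},\qquad\text{where }\tau(h)=\sum_jh_jw^j.
\end{equation}
The same formula holds for $f_N$, with $\tau$ replaced by the substitution
\begin{equation}\label{eq:fh}
\Theta^+(s)\mapsto\Theta^+(s)\,g(cws),\qquad\Theta^-(s)\mapsto\Theta^-(s)\,g(w^{-1}s)^{-1}.
\end{equation}

\begin{lem}\label{lem:tri}
\textup{(a)} The algebra $\cE$ is generated by the $e_N$ and $f_N$, and it contains every $\theta_x$.

\textup{(b)} We have $\cE=\cE^<\Lambda^-\Lambda^+\cE^>$ and $[e_N,\cE^<]\subset\cE^<\Lambda^-\Lambda^+$. Moreover, $\cE\cap K[\kappa]=R$.

\textup{(c)} For every $x\neq0$, the derivation $\ad u_x$ preserves $\cE$.
\end{lem}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:gen} and \eqref{eq:fe}. Equations \eqref{eq:fe}, \eqref{eq:tt}, \eqref{eq:eh} and \eqref{eq:fh} allow us to reorder the generators over $R$, which gives the first two claims in (b). The last claim follows by taking the coefficient of $1$ in the basis of Theorem~\ref{thm:BS}(a). For vertical $x$, part (c) follows from (a) and \eqref{eq:ue}. The general case follows by symmetry.
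\end{proof}

Applying a symmetry to (b), we obtain for every primitive $v$ a decomposition of $\cE$ with middle factors $\Lambda_{-v}$ and $\Lambda_v$. We call it the \emph{decomposition along $v$}.

\subsection{Ordered monomials}

\begin{thm}\label{thm:PBW}
For any total order on $\bZ^2\setminus\{0\}$, the ordered monomials in the $\theta_x$ form an $R$-basis of $\cE$. Those of length at most $r$ form a basis of $\cE\cap F_r\bE$.
\end{thm}

\begin{proof}
Let $\Delta$ be the coproduct of $\Lambda$ with $\Delta\Theta(s)=\Theta(s)\otimes\Theta(s)$. For a monomial $m$ of degree $j$ in the $\theta_d$, let $m^*\colon\Lambda\to\bZ$ take the coefficient of $m$, and put $\partial_m=(\mathrm{id}\otimes m^*)\Delta$. This operator lowers the degree by $j$, and the constant term of $\partial_mh$ is $m^*(h)$.

Let $\partial_{m,v}$ be the $K[\kappa]$-linear operator on $\bE$ that acts by $\partial_m$ on the factor $\Lambda_v$ of the decomposition along $v$, and by the identity on the other factors. It preserves $\cE$ by Lemma~\ref{lem:tri}(b), and it maps $F_r\bE$ to $F_{r-j|v|}\bE$. On $\gr\bE$ it induces $\partial_m$ in the variables $\theta_{dv}$, $d\geq1$.

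Let $\xi\in\cE\cap F_r\bE$. Let $m=\prod_vm_v$ be a commutative monomial of length $r$, factored according to rays. Then $(\prod_v\partial_{m_v,v})\xi$ lies in $\cE\cap F_0\bE=R$. Computing in $\gr\bE$, we see that it is the coefficient of $m$ in the symbol of $\xi$. So all coefficients of the symbol lie in $R$. Subtract the corresponding $R$-linear combination of ordered monomials from $\xi$, and use induction on $r$. This proves spanning, and linear independence already holds in $\bE$.
\end{proof}

The algebra $\cE^>$ contains all ordered monomials in the $\theta_x$ with letters in the right half-plane, so these form a basis of it. The same holds for $\cE^<$. Consequently
\begin{equation}\label{eq:trik}
\cE_\kk=\cE_\kk^<\otimes\Lambda^-_\kk\otimes\Lambda^+_\kk\otimes\cE^>_\kk .
\end{equation}
The length filtration passes to $\cE_\kk$, and $\gr\cE_\kk$ is the polynomial ring in the symbols of the $a_x$. For any order, the ordered monomials in the $a_x$ form a basis of $\cE_\kk$ compatible with the filtration.

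\section{Center of the elliptic Hall algebra}
This section proves our main result.

\begin{thm}\label{thm:center}
The center of $\cE_\kk$ is the polynomial ring in the $a_x$ with $\deg x\in\cL$. The ordered monomials in the remaining $a_x$ form a basis of $\cE_\kk$ over its center.

The center of $\cE^>_\kk$ is the polynomial ring in the $a_x$ with $\deg x\in\cL$ and $x$ in the right half-plane.
\end{thm}

The proof is given in Section~\ref{sec:proof}, after two preparatory steps.

\subsection{Central elements}

\begin{lem}\label{lem:central}
If $\deg x\in\cL$, then $a_x$ is central in $\cE_\kk$.
\end{lem}

\begin{proof}
Since $a_d$ is homogeneous, a symmetry sends $a_x$ to a nonzero multiple of $a_{\gamma x}$. So we may take $x=(0,d)$ with $d>0$. By Lemma~\ref{lem:Witt}, $a_x$ is fixed by $\tau^+$ and by \eqref{eq:fh}. Hence it commutes with all $e_N$ and $f_N$, and these generate $\cE_\kk$.
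\end{proof}

\subsection{A twisted derivation}
For a module $M$, let $M((w^{-1}))$ denote the formal series with finitely many positive powers of $w$. Conjugation by $\Theta^+(w^{-1})$ defines an algebra homomorphism $\sigma\colon\cE^>\to\cE^>[[w^{-1}]]$. Explicitly, if $g(s)=\sum_jg_js^j$, then $\sigma(e_N)=\sum_jg_jw^{-j}e_{N+j}$. The coefficient of $w^0$ in $\sigma$ is the identity.

\begin{lem}\label{lem:delta}
There is an $R$-linear map $\delta=\sum_m\delta_mw^m\colon\cE^>\to\cE^>((w^{-1}))$ such that
\[
\delta(e_N)=w^N,\qquad\delta(XY)=\delta(X)\sigma(Y)+X\delta(Y).
\]
For each $X\in\cE^>$ and all sufficiently large $b$, we have
\begin{equation}\label{eq:delta}
\alpha_1\kappa_{(-1,b)}[f_b,X]=\sum_{m\geq-b}\delta_m(X)\,\theta^+_{m+b}.
\end{equation}
\end{lem}

\begin{proof}
First define $\delta$ on formal words by
\[
\delta(e_{N_1}\cdots e_{N_n})=\sum_{j=1}^ne_{N_1}\cdots e_{N_{j-1}}\,w^{N_j}\,\sigma(e_{N_{j+1}}\cdots e_{N_n}).
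\]
If $N+b>0$, then \eqref{eq:fe} says that $\alpha_1\kappa_{(-1,b)}[f_b,e_N]$ is the coefficient of $w^{-b}$ in $w^N\Theta^+(w^{-1})$. Apply the Leibniz rule and move $\Theta^+(w^{-1})$ to the right. This gives \eqref{eq:delta} for any linear combination $X$ of words, once $b$ is large.

The $\theta^+_j$, $j\geq0$, are left linearly independent over $\bE^>$. Hence \eqref{eq:delta} shows that $\delta_m(X)$ depends only on the image of $X$ in $\cE^>$. The product rule is clear from the definition.
\end{proof}

\begin{prop}\label{prop:key}
Suppose that $\xi\in\cE_\kk$ commutes with $e_N$ for all sufficiently large $N$. Then $\xi$ is fixed by $\tau^+$, acting on the third factor of \eqref{eq:trik}.
\end{prop}

\begin{proof}
Write $\xi$ as a finite sum $\sum YhX$ with $Y\in\cE^<_\kk$, $h\in\Lambda_\kk^-\Lambda_\kk^+$ and $X\in\cE_\kk^>$. Let $\tilde\delta$ act by $\delta$ on the last factor of \eqref{eq:trik}. For two series depending on $N$, write $\approx$ if the powers of $w$ in their difference are bounded above independently of $N$.

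The series $\sigma(e_N)$ has no positive powers of $w$. Therefore
\[
\tilde\delta(\xi e_N)=\sum Yh\big(\delta(X)\sigma(e_N)+Xw^N\big)\approx w^N\xi .
\]
On the other hand, \eqref{eq:eh} gives
\[
e_N\xi=\sum[e_N,Y]\,hX+\sum\sum_jYh_je_{N+j}X.
\]
By Lemma~\ref{lem:tri}(b), $[e_N,Y]h$ lies in the product of the first three factors of \eqref{eq:trik}. So the first sum contributes $\sum[e_N,Y]h\,\delta(X)\approx0$. For the second sum we use
\[
\delta(e_{N+j}X)=w^{N+j}\sigma(X)+e_{N+j}\delta(X),
\]
and obtain
\[
\tilde\delta(e_N\xi)\approx w^N\sum Y\,\tau(h)\,\sigma(X).
\]
Thus $w^N\big(\xi-\sum Y\tau(h)\sigma(X)\big)\approx0$. The series in parentheses is independent of $N$, so it is zero.

Now apply $(\tau^+)^{-1}$ to the third factor. This is allowed because only a bounded range of degrees in $\Lambda^+_\kk$ occurs. We get
\[
(\tau^+)^{-1}\xi=\sum Y\,\tau^-(h)\,\sigma(X).
\]
The left side lies in $\xi+w\,\cE_\kk[w]$, and the right side lies in $\xi+w^{-1}\cE_\kk[[w^{-1}]]$. Hence both are equal to $\xi$.
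\end{proof}

\subsection{Proof of Theorem~\ref{thm:center}}\label{sec:proof}
Let $Z$ be the subalgebra generated by the $a_x$ with $\deg x\in\cL$. It is central by Lemma~\ref{lem:central}. By Theorem~\ref{thm:PBW}, it is a polynomial ring, and $\cE_\kk$ is free over it with the stated basis.

Let $\xi\neq0$ be central, and let $v$ be primitive. Apply a symmetry taking $v$ to $(0,1)$, and then use Proposition~\ref{prop:key} and Lemma~\ref{lem:Witt}. We find that, in an order adapted to the decomposition along $v$, the expansion of $\xi$ involves no $a_{dv}$ with $d\geq1$ and $d\notin\cL$. So the symbol of $\xi$ in $\gr\cE_\kk$ involves none of these variables.

The symbol does not depend on the order, and $v$ was arbitrary. Hence the symbol of $\xi$ is also the symbol of some $\xi'\in Z$. The element $\xi-\xi'$ is central and lies in a lower step of the filtration. By induction, $\xi\in Z$.

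Now let $\xi$ be central in $\cE_\kk^>$, and let $v$ be a primitive vector in the right half-plane. A symmetry taking $(0,1)$ to $v$ sends $e_N$ to a multiple of $u_{y+Nv}$ for some fixed $y$. This element lies in $\cE^>_\kk$ when $N$ is large. So Proposition~\ref{prop:key} applies along every such $v$, and the same induction proves the last assertion. \qed

\section{The Poisson bracket on the center}
In this section we compute the brackets of the central generators. Fix $\ell\geq2$, and let $\cO$ be the localization of $\bQ[q_1^{\pm1},q_2^{\pm1}]$ at the prime ideal generated by the cyclotomic polynomial $\Phi_\ell(q_1)$. Let $\kk$ be its residue field, and set all $\kappa_x=1$.

The element $\hbar=\ell(1-q_1^\ell)$ is a uniformizer of $\cO$. As in \cite{DKP}, the center of $\cE_\kk$ has the Poisson bracket $\{\xi,\xi'\}=\hbar^{-1}[\tilde\xi,\tilde\xi']\bmod\hbar$, where $\tilde\xi,\tilde\xi'\in\cE_\cO$ are lifts. Put
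\[
\eta=(-1)^{\ell-1},\qquad Z_x=\eta^{\deg x}P_{\ell x},\qquad
M_d=d\,(1-q_2^{\ell d})(1-q_3^{\ell d}).
\]
By Theorem~\ref{thm:center}, the $Z_x$ freely generate the center. For primitive $v$, define $\vartheta_{dv}$ by
\[
1+\sum_{d\ge1}\vartheta_{dv}s^d=\exp\Big(\sum_{d\ge1}Z_{dv}s^d/d\Big).
\]

\begin{thm}\label{thm:Poisson}
If $x,y$ are collinear, then $\{Z_y,Z_x\}=0$. If $x,y$ are as in \eqref{R2}, then
\[
\{Z_y,Z_x\}=\sgn\det(x,y)\,M_{\deg y}\,\vartheta_{x+y}.
\]
\end{thm}

For comparison, \eqref{R2} reads $[P_y,P_x]=\sgn\det(x,y)\prod_i(1-q_i^{\deg y})\,\theta_{x+y}$. Dividing by $1-q_1$ and setting $q_1=1$ gives the formula of the theorem with $\ell=1$.

Let $\cE^>_n$ be the span of the words of $n$ letters in the $e_N$, and define $\cE_n^<$, $\bE^>_n$ and $\bE_n^<$ similarly. For $j\neq0$, let $D_j=\sgn(j)\ad u_{(0,j)}$. This is the derivation $e_N\mapsto e_{N+j}$ of $\cE^>$. Put $X_r=P_{(\ell,\ell r)}\in\cE^>_\ell$.

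\begin{lem}\label{lem:shift}
In $\cE_\kk$ we have $D_jX_r=0$ if $\ell\nmid j$, and $D_{\ell d}X_r=\ell\eta^dX_{r+d}$ for all integers $d\neq0$.
\end{lem}

\begin{proof}
If $\ell\nmid j$, then $u_{(0,j)}\in\cE_\cO$. So $D_j$ is inner, and it kills the central element $X_r$.

Identify the word $e_{N_1}\cdots e_{N_\ell}$ with $t_1^{N_1}\cdots t_\ell^{N_\ell}$. Then $D_j$ is induced by multiplication by $\sum_it_i^j$. The symmetry $(a,b)\mapsto(a,a+b)$ is induced by multiplication by $t_1\cdots t_\ell$, and it sends $X_r$ to $X_{r+1}$. In the ring of symmetric Laurent polynomials over $\bQ$, Newton's identities give
\[
\sum_it_i^{\ell d}\equiv\ell\,(\eta\,t_1\cdots t_\ell)^d
\]
modulo the power sums of degrees $1,\dots,\ell-1$. The second claim follows.
\end{proof}

\begin{lem}\label{lem:exp}
There is $C\in\kk$ such that $(\ad u_{(-\ell,0)})X_r=C\vartheta_{(0,r)}$ in $\cE_\kk$ for all $r\geq1$.
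\end{lem}

\begin{proof}
\textbf{Step 1: a pairing.} Work in $\bE$ with $c=1$, and keep $\kappa=\kappa_{(1,0)}$ as an indeterminate. Let $I=\sum_b\bE f_b$, so that $\bE/I\cong\bE^>\otimes\bE^0$. Let $Y\in\bE^<_n$ and $X\in\bE_n^>$ have coefficients in $K$. By the grading, the class of $YX$ modulo $I$ lies in $\bE^0$. Let $B(Y,X)$ be the coefficient of $\kappa^n$ in this class.

For $h\in\bE^0$ we have $f_bXh\equiv[f_b,X]h$ modulo $I$. By \eqref{eq:fe}, $[f_b,X]$ involves only the powers $\kappa^{\pm1}$. As in Lemma~\ref{lem:delta}, the coefficient of $\kappa$ is the coefficient of $w^{-b}$ in $\alpha_1^{-1}\delta(X)\Theta^+(w^{-1})$. Hence $B(f_{b_1}\cdots f_{b_n},X)$ is the coefficient of $w_1^{-b_1}\cdots w_n^{-b_n}$ in
\[
\alpha_1^{-n}\,\big(\delta^{w_1}\cdots\delta^{w_n}X\big)\prod_{i=1}^n\Theta^+(w_i^{-1}),
\]
where $\delta^w$ denotes $\delta$ in the variable $w$. In particular, $B$ takes values in the polynomials in the $P_{(0,j)}$, $j>0$.

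The definition of $\delta$ gives $\delta^wD_{-j}=(D_{-j}+w^{-j})\delta^w$. We also have $\partial\Theta^+(w^{-1})/\partial P_{(0,j)}=j^{-1}w^{-j}\Theta^+(w^{-1})$. Therefore
\begin{equation}\label{eq:B}
j\,\frac{\partial B(Y,X)}{\partial P_{(0,j)}}=B(Y,D_{-j}X)\qquad(j>0).
\end{equation}

\textbf{Step 2: a recursion.} Take $Y=u_{(-\ell,0)}$. We have $YX\equiv[Y,X]$ modulo $I$. By Lemma~\ref{lem:tri}(c) and Theorem~\ref{thm:PBW}, the map $B(Y,\cdot)$ is thus defined over $\cO$ and can be reduced modulo $\hbar$. For $r\in\bZ$, let $B_r\in\Lambda_\kk^+$ be the reduction of $B(Y,X_r)$. It is homogeneous of degree $\ell r$, so $B_r=0$ for $r<0$ and $B_0\in\kk$.

By \eqref{eq:B} and Lemma~\ref{lem:shift}, $B_r$ is a polynomial in the $Z_{(0,d)}$, and $\partial B_r/\partial Z_{(0,d)}=B_{r-d}/d$. By induction, $B_r=B_0\vartheta_{(0,r)}$ for $r\geq1$.

\textbf{Step 3: comparison with the commutator.} Let $r\geq1$, $x=(1,r)$ and $y=(-1,0)$. Choose a half-plane $H$ containing $x$ and $y$. By Theorem~\ref{thm:BS}, there are integers $m(v)$, constant on rays, such that the counterclockwise monomials in the elements $\kappa_v^{m(v)}u_v$, $v\in H$, multiply with structure constants in $K$.

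Such a monomial of vertical weight lies in $I$ unless all its letters are vertical, and $\kappa_v=1$ for vertical $v$. So for $j\geq1$, the class of $[u_{jy},u_{jx}]$ modulo $I$ involves only one power $\kappa^{j\rho}$, with $\rho$ independent of $j$. Taking $j=1$ and using \eqref{eq:fe} gives $\rho=1$. Hence, at $\kappa=1$, the class of $[Y,X_r]$ modulo $I$ is $B(Y,X_r)$.

Finally, $(\ad Y)X_r$ is central in $\cE_\kk$, since a derivation preserves the center. By Theorem~\ref{thm:center} and Lemma~\ref{lem:cone}, it is a combination of products $\prod_iZ_{v_i}$ with $\sum_iv_i=x+y$ and $v_i=\lambda_ix+\mu_iy$, where $0<\lambda_i,\mu_i\leq1$. The first coordinate $\lambda_i-\mu_i$ of $v_i$ is an integer, so it is zero. Thus $(\ad Y)X_r$ lies in $\Lambda^+_\kk$, and it equals its class $B_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Poisson}]
The collinear case follows from \eqref{R1}. For $d=\deg y$, the definitions give
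\[
\{Z_y,\cdot\}=\eta^d\,\ell^{-1}M_d\,\ad u_{\ell y}.
\]
A lattice triangle without interior lattice points is either twice a unimodular triangle, or has lattice height one over one of its sides. The first possibility is excluded because $x$ is primitive. Up to symmetry, and up to exchanging $x$ and $y$ when both are primitive, two cases remain.

In the first case, $x=(1,r)$ and $y=(0,\pm d)$. Lemma~\ref{lem:shift} gives $\{Z_y,Z_x\}=\pm M_dZ_{x+y}$, as required.

In the second case, $x=(1,r)$ and $y=(-1,0)$ with $r\geq1$. Lemma~\ref{lem:exp} gives $\{Z_y,Z_x\}=C'\vartheta_{x+y}$ with $C'$ independent of $r$. For $r=1$ the triangle is unimodular, so the first case applies by symmetry and gives $C'=M_1$.
\end{proof}

\section{On other integral forms}
In this section we deduce the corresponding results for the other normalizations. Set all $\kappa_x=1$, and work over $R_0=\bQ[q_1^{\pm1},q_2^{\pm1},\alpha_1^{-1}]$. For $S\subset\{1,2,3\}$ put
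\[
\beta_d=\prod_{i\in S}(1-q_i^d),\qquad u^S_x=\beta_{\deg x}u_x .
\]
Let $\cE^S$ be the $R_0$-algebra generated by the $u_x^S$. For $S=\{1,2,3\}$ this is $\cE\otimes_RR_0$.

\begin{thm}\label{thm:forms}
\textup{(a)} For any order, the ordered monomials in the $u^S_x$ form an $R_0$-basis of $\cE^S$.

\textup{(b)} For any homomorphism from $R_0$ to a field $\kk$, the center of $\cE^S_\kk$ is the polynomial ring in the $u^S_x$ for which $\beta_{\deg x}=0$ in $\kk$.
\end{thm}

\begin{proof}
(a) Let $M$ be the $R_0$-span of the ordered monomials. It suffices to show that $M$ is closed under multiplication. Since $M$ is free over a unique factorization domain, we may check this after localizing at each prime $\mathfrak p$ of height one.

If $\mathfrak p$ contains no $1-q_i^d$ with $i\notin S$, then $M_\mathfrak p=\cE_\mathfrak p$ by Theorem~\ref{thm:PBW}. Otherwise $\mathfrak p$ is generated by $\varpi=\Phi_\ell(q_i)$ for a unique $i\notin S$ and a unique $\ell\geq2$. Call $x$ \emph{divisible} if $\ell\mid\deg x$. Up to units at $\mathfrak p$, we have $u_x^S=u_x$. This element is a unit multiple of $P_x/\varpi$ if $x$ is divisible, and of $P_x$ if not. In particular, $\cE_\mathfrak p\subset M_\mathfrak p$.

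We claim that $[u_x,u_y]\in M_\mathfrak p$ for all $x,y$. If one of $x,y$ is not divisible, this follows from Lemma~\ref{lem:tri}(c). If they are collinear, the commutator is zero. In the remaining case, $(\ad u_x)P_y$ lies in $\cE_\mathfrak p$, has nonzero weight, and is central modulo $\varpi$. By Theorem~\ref{thm:center}, it is congruent modulo $\varpi\cE_\mathfrak p$ to a combination of nonempty ordered monomials in the $P_v$ with $v$ divisible. So it lies in $\varpi M_\mathfrak p$, which proves the claim.

Commutators lower the length. Hence, by induction on length, every monomial in the $u_x^S$ can be reordered inside $M_\mathfrak p$.

(b) Suppose that $i\in S$, that $q_i$ has order $\ell$ in $\kk$, and that $\ell\mid\deg x$. At $\mathfrak p=(\Phi_\ell(q_i))$ we have $\cE^S_\mathfrak p=\cE_\mathfrak p$. By Lemma~\ref{lem:tri}(c) and the freeness in (a),
\[
[u_x^S,\cE^S]\subset\cE^S\cap\mathfrak p\,\cE^S_\mathfrak p=\mathfrak p\,\cE^S .
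\]
Thus $u^S_x$ is central in $\cE_\kk^S$.

For the converse, we check that the proof of Proposition~\ref{prop:key} applies to $\cE^S_\kk$. By (a), $\cE^S$ inherits from $\bE$ the triangular decomposition and the inclusion for $[e_N,\cdot]$ in Lemma~\ref{lem:tri}(b). The maps $\tau^\pm$ are defined over $R_0$, since
\[
\tau^\pm u^S_{(0,\pm d)}=u^S_{(0,\pm d)}\mp\beta_dw^{\pm d}.
\]
So is $\sigma$, since $\theta_d^+\in\cE^S$.

Let $X\in\cE^S\cap\bE^>$. The left side of \eqref{eq:delta} lies in $\cE^S$. The monomial $u_{(0,1)}^j$ occurs in $\theta_j^+$ with the invertible coefficient $\alpha_1^j/j!$, and it occurs in no other $\theta^+_{j'}$. So (a) gives $\delta_m(X)\in\cE^S$ for all $m$. Thus all the maps used in Proposition~\ref{prop:key} specialize to $\cE^S_\kk$, and every central element is fixed by $\tau^+$.

Let $h$ be a polynomial in the $u^S_{(0,d)}$, $d>0$, that is fixed by $\tau^+$. It is fixed by all powers of this translation. Since $\kk$ has characteristic zero, it follows that
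\[
\sum_d\beta_dw^d\,\frac{\partial h}{\partial u^S_{(0,d)}}=0.
\]
So $h$ involves only the variables with $\beta_d=0$. The symmetries preserve $\cE^S$, and the induction on length in Section~\ref{sec:proof} completes the proof.
\end{proof}

\end{document}
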